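\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\title[Euler Equations on Singular Planar Domains]
{A Short Proof of the Han--Zlato\v s Theorem on the Euler Equations in Singular Planar Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han and Zlato\v s found an essentially sharp condition on a planar domain, satisfied by every
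bounded convex one, under which Euler particle trajectories for bounded vorticities never reach
the boundary. They also bounded the rate of approach, and deduced that weak solutions are
transported by their flows and are unique if they are initially constant near the boundary.
We give a short proof of this theorem in full. The central integral estimate is obtained in polar
coordinates on the half-plane, from three bounds that can be read off the Schwarz--Christoffel
formula. The same argument lowers the constant $500$ in the rate to any number greater than
$\frac2\pi$, and this threshold is optimal.
\end{abstract}

\maketitle

\section{Introduction}

The vorticity $\omega$ of an ideal fluid in a bounded simply connected domain
$\Omega\subseteq\R^2$ with an impermeable boundary obeys the Euler equations
\begin{equation}\label{euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp\psi,\qquad \psi=\Delta^{-1}\omega .
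\end{equation}
Here $\Delta$ is the Dirichlet Laplacian and $\nabla^\perp:=(-\partial_{x_2},\partial_{x_1})$.
When $\omega$ is bounded, the velocity $u$ is log-Lipschitz on compact subsets of $\Omega$, but it
can be much worse near a singular boundary. It is therefore important to know whether fluid
particles stay away from $\partial\Omega$.

\medskip
\noindent{\bf Prior Results}
\medskip

On smooth domains, bounded weak solutions exist globally and are unique by the work of Yudovich
\cite{Yud}. G\'erard-Varet and Lacave \cite{GVL} extended existence to very general domains.
Uniqueness for all bounded data has been obtained on domains whose only singularities are finitely
many corners with angles at most $\frac\pi2$ \cite{BDT,DT,LMW}, and by Agrawal and Nahmod \cite{AN}
on a class of domains without corners that contains the $C^{1,\gamma}$ ones with $\gamma>\frac12$.

Other corners can be allowed if the vorticity is initially constant near $\partial\Omega$. This was
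shown by Lacave \cite{Lac} for vorticities of one sign, and by Lacave and Zlato\v s \cite{LZ} for
general ones when all angles are less than $\pi$. Han and Zlato\v s \cite{HZ} then replaced
piecewise smoothness by a one-sided continuity condition on the direction of the tangent to
$\partial\Omega$ (see also \cite{HZ2} for vorticities of one sign). Their main result,
\cite[Theorem 1.1]{HZ}, is the subject of this paper.

The only proof of it that we know of is the original one. Its core is an estimate on a weighted
singular integral over the disc \cite[Lemma 2.1]{HZ}. That estimate is derived from a rearrangement
inequality, proved by folding a measure infinitely many times, together with several
decompositions of the disc and of the circle, a case analysis, and the tracking of numerical
constants. The transport of vorticity is then obtained from a trace theorem and a superposition
principle. The proof below needs none of these tools. Apart from textbook facts on elliptic
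equations and flows, it only uses the classical formula for the argument of the derivative of a
Riemann mapping.

\medskip
\noindent{\bf Definitions and Main Result}
\medskip

We work in the setting of \cite{HZ} and identify $\R^2$ with $\C$. Let $\Omega$ be a bounded
Lipschitz domain whose boundary is a Jordan curve, let $\cT:\Omega\to\D$ be a Riemann mapping, and
extend $\cS:=\cT^{-1}$ continuously to $\bar\D$. One calls $\Omega$ {\it regulated} if the forward
tangent
\[
e^{i\bar\beta(\theta)}:=\lim_{\phi\to\theta+}
\frac{\cS(e^{i\phi})-\cS(e^{i\theta})}{|\cS(e^{i\phi})-\cS(e^{i\theta})|}
\]
exists for all $\theta\in\R$ and has one-sided limits everywhere. Its argument $\bar\beta$ is taken
right-continuous, with the jump at $\theta$ equal to $\pi$ minus the interior angle at
$\cS(e^{i\theta})$. Then $\bar\beta(\theta)-\theta$ is bounded and $2\pi$-periodic. A Lipschitz
domain has no cusps, so
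\begin{equation}\label{jumps}
\text{all jumps of $\bar\beta$ lie in $(-\pi,\pi)$.}
\end{equation}

A {\it modulus} is a continuous, non-decreasing, subadditive function $m:[0,2\pi]\to[0,\infty)$
with $m(0)=0$. We set $m(r):=m(2\pi)$ for $r>2\pi$, and for $s\in(0,1]$ we define
\[
Q(s):=\exp\left(\frac2\pi\int_s^1\frac{m(r)}r\,dr\right)\ge1,\qquad q_m(s):=sQ(s),\qquad
F(s):=\int_s^1\frac{dr}{q_m(r)} .
\]
When $\int_0^1\frac{ds}{q_m(s)}=\infty$, the function $\ln F:(0,1)\to\R$ is a decreasing bijection,
and $\rho_m$ denotes its inverse. The hypothesis on the domain is as follows.

\begin{itemize}
\item[{\bf(H)}] $\Omega$ is a regulated bounded Lipschitz domain bounded by a Jordan curve, and
$\bar\beta=\beta+\tilde\beta$, where $\beta$ and $\tilde\beta$ have $2\pi$-periodic distributional
derivatives, $\beta$ is non-decreasing, and there is a modulus $m$ with
$|\tilde\beta(\theta)-\tilde\beta(\phi)|\le m(|\theta-\phi|)$ whenever $|\theta-\phi|\le2\pi$.
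\end{itemize}

For convex domains one can take $m\equiv0$. If one can take $m$ with
$\int_0^1\frac{m(r)}r\,dr<\infty$, then $\tilde\beta$ is called {\it Dini continuous}.

A {\it global weak solution from the Yudovich class} with initial condition
$\omega_0\in L^\infty(\Omega)$ is a function $\omega\in L^\infty((0,\infty)\times\Omega)$ such that,
with $u$ as in \eqref{euler},
\begin{equation}\label{weak}
\int_0^\infty\!\!\int_\Omega\omega\,(\partial_t\varphi+u\cdot\nabla\varphi)\,dx\,dt
=-\int_\Omega\omega_0\,\varphi(0,\cdot)\,dx
\qquad\forall\varphi\in C_c^\infty([0,\infty)\times\Omega).
\end{equation}
After a change on a null set of times, we can assume that
$\|\omega(t,\cdot)\|_{L^\infty}\le\|\omega\|_{L^\infty}$ for all $t\ge0$. Let
$\ell(r):=r\ln(e\diam(\Omega)/r)$, which is increasing and concave on $[0,\diam(\Omega)]$. Interior
elliptic estimates give, for all $t\ge0$ and compact $K\subseteq\Omega$,
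\begin{equation}\label{interior}
\|u(t,\cdot)\|_{L^\infty(K)}+\|\nabla u(t,\cdot)\|_{L^2(K)}
+\sup_{x,y\in K}\frac{|u(t,x)-u(t,y)|}{\ell(|x-y|)}\le C_K\|\omega\|_{L^\infty}.
\end{equation}
So each $x\in\Omega$ has a unique locally Lipschitz trajectory with
\begin{equation}\label{ode}
\frac d{dt}X_t^x=u(t,X_t^x),\qquad X_0^x=x
\end{equation}
for almost all $t$ less than the time $t_x\in(0,\infty]$ at which it reaches $\partial\Omega$.

\begin{theorem}\label{main}
Assume {\bf(H)} and $\int_0^1\frac{ds}{q_m(s)}=\infty$, and let $c>\frac2\pi$. Then any global weak
solution $\omega$ from the Yudovich class with initial condition $\omega_0\in L^\infty(\Omega)$ has
the following properties.

(i) For each $x\in\Omega$ we have $t_x=\infty$. If $\omega\not\equiv0$ and $R<1$, then
\begin{equation}\label{rate}
\sup_{|\cT(x)|\le R}|\cT(X_t^x)|\le1-\rho_m(c\|\omega\|_{L^\infty}t)
\end{equation}
for all large enough $t$. When $\tilde\beta$ is Dini continuous, this also holds with right-hand
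side $1-\exp(-e^{c\|\omega\|_{L^\infty}t})$.

(ii) The map $x\mapsto X_t^x$ takes $\Omega$ onto $\Omega$ for each $t>0$, and
$\omega(t,X_t^x)=\omega_0(x)$ for a.e.~$(t,x)\in(0,\infty)\times\Omega$. The velocity $u$ (has a
representative that) is continuous on $[0,\infty)\times\Omega$, and \eqref{ode} holds at every
point of this set.

(iii) If $\supp(\omega_0-a)\cap\partial\Omega=\emptyset$ for some $a\in\R$, then $\omega$ is the
only such solution with initial condition $\omega_0$.
\end{theorem}

{\it Remarks.}
1. The case $c=500$ is \cite[Theorem 1.1]{HZ}. The examples in \cite[Theorem 1.2]{HZ}, which we do
not revisit, show that the condition on $m$ and the function $\rho_m$ are essentially sharp.
\smallskip

2. For $c<\frac2\pi$, the bound \eqref{rate} fails already on the disc (see the end of
Section~\ref{S2}). Zlato\v s \cite{Zla} showed that $\frac2\pi$ is the maximal rate of
double-exponential growth of vorticity gradients on the half-plane, and the constant has the same
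origin here.
\smallskip

The idea of the proof is to view $\Omega$ from the upper half-plane, by a conformal map $f$ that
puts the particle on the imaginary axis, and to study $|f'|$ in polar coordinates. Along the axis,
the contribution of $\beta$ has a favorable sign and can be dropped, while that of $\tilde\beta$
produces $Q$. Along semicircles centered at $0$, each piece of the measure $d\beta$ matters only at
radii comparable to its own distance from $0$. Since this measure has finite mass, it can be
ignored except on a set of radii of bounded logarithmic length. On that set a crude bound coming
from \eqref{jumps} suffices, because it only affects a lower order term. This is why no constants
need to be tracked.

\medskip
\noindent{\bf Organization of the Paper and Attributions}
\medskip

Section~\ref{S2} reduces Theorem~\ref{main}(i) to Lemma~\ref{key}, and Section~\ref{S3} derives
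parts (ii) and (iii). Lemma~\ref{key} is proved in Section~\ref{S4}, using bounds on $f'$ that are
established in Section~\ref{S5}.

The new argument is in the last two sections. Following $|\cT|$ along trajectories is the strategy
of \cite{LZ,HZ}, and Lemma~\ref{key} is a half-plane counterpart of \cite[Lemma 2.1]{HZ}, whose
proof also starts from \cite[Theorem 3.15]{Pom}. The observation that \eqref{jumps} keeps the mass
of short arcs below $\pi$ is used in \cite{HZ2}. The leading part of the kernel in \eqref{normal}
is familiar from Kiselev and \v Sver\'ak \cite{KS} and from \cite{Zla}. Section~\ref{S3} consists of
known arguments, applied on compact sets: the commutator estimate of DiPerna and Lions \cite{DL},
and the uniqueness proof of Marchioro and Pulvirenti \cite{MP}, which was adapted to singular
domains in \cite[Proposition 3.2]{LZ}.

\section{Proof of Theorem \ref{main}(i)}\label{S2}

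Let $\HH:=\{z=z_1+iz_2\,|\,z_2>0\}$. For $x\in\Omega$, $\theta\in\R$, and $z\in\HH$, put
\[
H(x):=\frac{1-|\cT(x)|}{1+|\cT(x)|},\qquad
f_\theta(z):=\cS\left(e^{i\theta}\,\frac{i-z}{i+z}\right),\qquad w_\theta(z):=|f_\theta'(z)|^2 .
\]
Each $f_\theta$ maps $\HH$ conformally onto $\Omega$, with Jacobian $w_\theta$. By conformal
invariance of the Green's function,
\[
\psi(t,f_\theta(\zeta))=\frac1{2\pi}\int_\HH\ln\frac{|\zeta-z|}{|\zeta-\bar z|}\;
\omega(t,f_\theta(z))\,w_\theta(z)\,dz ,
\]
where $dz$ is the area measure.

Given $x\in\Omega$ with $\cT(x)\ne0$, take $\theta:=\arg\cT(x)$ and $h:=H(x)$, so that
$x=f_\theta(ih)$. The function $H\circ f_\theta$ is even in $z_1$ and equals $z_2$ on the segment
$(0,i)$, so its gradient at $ih$ is $(0,1)$. Since $u\cdot\nabla H$ is the Jacobian of the pair
$(\psi,H)$, its value at $x$ is $\partial_{\zeta_1}(\psi\circ f_\theta)(ih)/w_\theta(ih)$. That is,
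\begin{equation}\label{normal}
u(t,x)\cdot\nabla H(x)=-\frac h\pi\int_\HH\frac{2z_1z_2}{|z^2+h^2|^2}\,
\frac{w_\theta(z)}{w_\theta(ih)}\,\omega(t,f_\theta(z))\,dz .
\end{equation}
The following estimate, proved in Section~\ref{S4}, controls this integral.

\begin{lemma}\label{key}
Assume {\bf(H)} and $\int_0^1\frac{ds}{q_m(s)}=\infty$. For each $A>2$ there is $h_0\in(0,1)$ such
that for all $\theta\in\R$ and $h\in(0,h_0]$,
\begin{equation}\label{keyest}
\int_\HH\frac{2|z_1|z_2}{|z^2+h^2|^2}\,\frac{w_\theta(z)}{w_\theta(ih)}\,dz\le A\,Q(h)F(h).
\end{equation}
\end{lemma}

Pick $c'\in(\frac2\pi,c)$ and apply the lemma with $A:=\pi c'$. Then \eqref{normal} gives
$|u\cdot\nabla H|\le c'\|\omega\|_{L^\infty}\,q_m(H)F(H)$ wherever $H\le h_0$. Since $F'=-1/q_m$,
the locally Lipschitz function $\Lambda:=\ln F(\min\{H,h_0\})$ satisfies
\begin{equation}\label{lyap}
\left|\frac d{dt}\Lambda(Y(t))\right|\le c'\|\omega\|_{L^\infty}\qquad\text{for a.e.~$t$}
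\end{equation}
along any solution of $Y'=u(t,Y)$ in $\Omega$. The sublevel sets of $\Lambda$ are compact subsets
of $\Omega$ because $F(0+)=\infty$. Hence no trajectory reaches $\partial\Omega$ in finite time,
either forward or backward, and in particular $t_x=\infty$ for all $x\in\Omega$.

Let $\Lambda_R$ be the maximum of $\Lambda$ on $\{|\cT|\le R\}$. From
$1-|\cT|\ge H\ge\rho_m(\Lambda)$ and \eqref{lyap} we get
\[
1-|\cT(X_t^x)|\ge\rho_m\big(\Lambda_R+c'\|\omega\|_{L^\infty}t\big)
\qquad\text{whenever $|\cT(x)|\le R$},
\]
and \eqref{rate} follows because $c'<c$. In the Dini case we choose $m$ with $Q(0+)<\infty$. Then
$F(s)\ge Q(0+)^{-1}\ln\frac1s$, so $\rho_m(\tau)\ge\exp(-Q(0+)e^\tau)$, and the last claim in (i)
follows in the same way.
\smallskip

{\it Remark.}
Let $\Omega=\D$, $\cT(x)=x$, and $m\equiv0$, so that $\rho_m(\tau)=\exp(-e^\tau)$. The function
$\omega=\sgn(x_2)$ is a stationary solution whose flow preserves the real diameter. For
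$x\in(0,1)$ we have $\theta=0$, $\omega(f_0(z))=\sgn(z_1)$, and $w_0(z)=4|z+i|^{-4}$. Since
$\int_0^\pi|\sin2\phi|\,d\phi=2$, the right-hand side of \eqref{normal} is then
$-(\frac2\pi+o(1))\,h\ln\frac1h$ as $h\to0$. So \eqref{rate} is false for each $c<\frac2\pi$.

\section{Proof of Theorem \ref{main}(ii,iii)}\label{S3}

Fix $T>0$ and a compact $K_0\subseteq\Omega$. By \eqref{lyap}, there is a compact
$K\subseteq\Omega$ such that any trajectory that visits $K_0$ during $[0,T]$ remains in $K$
throughout $[0,T]$. If $\chi\in C_c^\infty(\Omega)$ equals $1$ near $K$, then these are also
trajectories of $\nabla^\perp(\chi\psi)$. This field is bounded, divergence-free, and log-Lipschitz
on $\R^2$, uniformly in time, so its flow consists of measure-preserving homeomorphisms (see
\cite[Chapter 8]{MB} or \cite[Chapter 2]{MP}). As $T$ and $K_0$ are arbitrary,
$X_t:x\mapsto X_t^x$ is a measure-preserving homeomorphism of $\Omega$ onto itself for each $t\ge0$.

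\medskip
\noindent{\bf Transport of Vorticity}
\medskip

Let $j_\eps$ be a standard mollifier supported in $B(0,\eps)$, with $\eps$ small, and let
$\omega^\eps:=j_\eps*\omega$ (convolution in space). By \eqref{weak}, near $K$ and after a change
on a null set of times, $\omega^\eps$ is Lipschitz in $t$, with
$\omega^\eps(0,\cdot)=j_\eps*\omega_0$ and
$\partial_t\omega^\eps=-\nabla\cdot(j_\eps*(u\omega))$. The last function is bounded together with
its spatial derivatives, so the chain rule gives
\begin{equation}\label{chain}
\omega^\eps(t,X_t^x)-\omega^\eps(0,x)=\int_0^tR_\eps(s,X_s^x)\,ds
\qquad\text{for $(t,x)\in[0,T]\times K_0$},
\end{equation}
where $R_\eps:=\partial_t\omega^\eps+u\cdot\nabla\omega^\eps$. Using $\nabla\cdot u=0$, we can write
\[
R_\eps(t,x)=\int\nabla j_\eps(y)\cdot\big(u(t,x)-u(t,x-y)\big)\big(\omega(t,x-y)-\omega(t,x)\big)\,dy .
\]
By \eqref{interior} we have $\|u(t,\cdot)-u(t,\cdot-y)\|_{L^2(K)}\le C|y|$ for small $y$, so the
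Cauchy--Schwarz inequality yields
\[
\|R_\eps(t,\cdot)\|_{L^1(K)}\le C\sup_{|y|\le\eps}\|\omega(t,\cdot-y)-\omega(t,\cdot)\|_{L^2(K)} .
\]
This is uniformly bounded and tends to $0$ as $\eps\to0$, for each $t$. Since the flow preserves
measure, we can pass to the limit in \eqref{chain} in $L^1(K_0)$ for a.e.~$t$. Hence
$\omega(t,X_t^x)=\omega_0(x)$ for a.e.~$(t,x)\in(0,\infty)\times\Omega$.

From now on we take $\omega(t,\cdot)=\omega_0\circ X_t^{-1}$ for all $t\ge0$. This changes $u$ only
on a null set of times, so it does not affect the trajectories. If $G$ is the Dirichlet Green's
function of $\Omega$ and $k(x,y):=\nabla_x^\perp G(x,y)$, then
\begin{equation}\label{lagr}
u(t,x)=\int_\Omega k(x,X_t^y)\,\omega_0(y)\,dy .
\end{equation}
For fixed $x$, approximate $k(x,\cdot)$ in $L^1(\Omega)$ by functions from $C_c(\Omega)$. Since
$X_t$ preserves measure, this exhibits $u(\cdot,x)$ as a uniform limit of continuous functions.
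Together with \eqref{interior}, this shows that $u$ is continuous on $[0,\infty)\times\Omega$. So
\eqref{ode} holds everywhere, and (ii) is proved.

\medskip
\noindent{\bf Uniqueness}
\medskip

Choose $K_0$ with $|K_0|>0$ so that $\omega_0=a$ a.e.~on $\Omega\setminus K_0$. Let $\tilde\omega$
be a second solution, with velocity $\tilde u$ and flow $\tilde X$, and enlarge $K$ so that it
serves both flows. The function $k(x,y)-\frac{(x-y)^\perp}{2\pi|x-y|^2}$ is smooth on
$\Omega\times\Omega$, so for $y,y'\in K$ we have
\begin{equation}\label{kernel}
\int_K|k(x,y)-k(x,y')|\,dx\le C\int_K\frac{|y-y'|}{|x-y|\,|x-y'|}\,dx\le C\ell(|y-y'|).
\end{equation}
Both flows preserve measure, so the constant $a$ contributes equally to \eqref{lagr} and to its
analog for $\tilde u$. Thus
\begin{equation}\label{diff}
u(t,x)-\tilde u(t,x)=\int_{K_0}\big(k(x,X_t^y)-k(x,\tilde X_t^y)\big)(\omega_0(y)-a)\,dy ,
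\end{equation}
and \eqref{kernel} shows that for $t\in[0,T]$,
\[
\int_{K_0}|(u-\tilde u)(t,\tilde X_t^x)|\,dx\le\int_K|(u-\tilde u)(t,x)|\,dx
\le C\int_{K_0}\ell(|X_t^y-\tilde X_t^y|)\,dy .
\]
By \eqref{interior}, the same bound holds for $\int_{K_0}|u(t,X_t^x)-u(t,\tilde X_t^x)|\,dx$. If
$D(t)$ is the average of $|X_t^x-\tilde X_t^x|$ over $x\in K_0$, then \eqref{ode} and Jensen's
inequality give
\[
D(t)\le C\int_0^t\ell(D(s))\,ds\qquad\text{for $t\in[0,T]$}.
\]
Since $1/\ell$ is not integrable at $0$, Osgood's lemma yields $D\equiv0$. Then $u=\tilde u$ on
$[0,T]\times\Omega$ by \eqref{diff}, and (iii) follows because $T$ was arbitrary.

\section{Proof of Lemma \ref{key}}\label{S4}

We write $f:=f_\theta$, $w:=w_\theta$, and $L:=\ln|f'|=\frac12\ln w$, and we let
$M:=\frac1\pi(\beta(2\pi)-\beta(0))$. All that we need to know about $f$ is in the next lemma,
which is proved in Section~\ref{S5}.

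\begin{lemma}\label{conf}
Assume {\bf(H)}. There is $\alpha\in(0,1)$ such that for each $\eps>0$ there is $\delta\in(0,1)$
with the following properties, for all $\theta\in\R$.

(i) If $0<z_2\le\delta$, then $z_2|\nabla L(z)|\le\alpha$.

(ii) There is a set $B=B_\theta\subseteq(0,\infty)$ with $\int_B\frac{dr}r\le\frac{4M}\eps$ such that
\[
\sin\phi\;|\partial_\phi L(re^{i\phi})|\le\eps
\qquad\text{for all $r\in(0,\delta]\setminus B$ and $\phi\in(0,\pi)$}.
\]

(iii) If $0<h\le r\le\delta$, then $\dfrac{w(ir)}{w(ih)}\le e^\eps\,\dfrac{Q(h)}{Q(r)}$.
\end{lemma}

Fix $\eps\in(0,\frac12]$, take $\delta$ from this lemma, and let $h<\eps\delta$. Constants $C$
below may depend on $\eps$, but not on $\theta$ or $h$. We write the integral in \eqref{keyest} as
$I_1+I_2+I_3$, corresponding to the regions $|z|<\frac h\eps$, $\frac h\eps\le|z|\le\delta$, and
$|z|>\delta$. In the last two, with $z=re^{i\phi}$, we have
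\begin{equation}\label{far}
\frac{2|z_1|z_2}{|z^2+h^2|^2}\le\frac{|\sin2\phi|}{(1-\eps^2)^2\,r^2}.
\end{equation}

If $|z|<\frac h\eps$, we integrate (i) vertically from $z$ to $z_1+ih$ and then horizontally to
$ih$, which gives $L(z)-L(ih)\le\alpha|\ln\frac{z_2}h|+\frac1\eps$. Substituting $z=h\zeta$, we find
\[
I_1\le e^{2/\eps}\int_{\HH\cap B(0,1/\eps)}\frac{2|\zeta_1|\zeta_2}{|\zeta^2+1|^2}\,
\max\{\zeta_2,\zeta_2^{-1}\}^{2\alpha}\,d\zeta\le C .
\]
Indeed, the integrand is $O(|\zeta-i|^{-1})$ near $i$ and $O(\zeta_2^{1-2\alpha})$ elsewhere, and
$\alpha<1$.

Next, $\int_\HH w\,dz=|\Omega|$, and $w_\theta(i\delta)$ is a positive continuous periodic function
of $\theta$. So \eqref{far} and (iii) with $r=\delta$ give
\[
I_3\le\frac{2|\Omega|}{\delta^2\,w(ih)}\le\frac{2e^\eps|\Omega|}{\delta^2\,w(i\delta)}\,Q(h)\le C\,Q(h).
\]

It remains to estimate the main term $I_2$. Suppose that for some $r$ and $\gamma\in(0,1)$ we have
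$\sin\phi\,|\partial_\phi L(re^{i\phi})|\le\gamma$ for all $\phi\in(0,\pi)$. Integration from
$\frac\pi2$ to $\phi$ shows that $L(re^{i\phi})-L(ir)\le\gamma\ln\frac2{\sin\phi}$, and therefore
\[
\int_0^\pi|\sin2\phi|\,\frac{w(re^{i\phi})}{w(ir)}\,d\phi
\le\int_0^\pi|\sin2\phi|\left(\frac2{\sin\phi}\right)^{2\gamma}d\phi
=\frac{2\cdot4^\gamma}{1-\gamma}=:A_\gamma .
\]
We can take $\gamma=\eps$ for $r\in(0,\delta]\setminus B$ by (ii), and $\gamma=\alpha$ for all
$r\in(0,\delta]$ by (i). Hence \eqref{far}, (iii), and $Q\ge1$ yield
\[
I_2\le\frac{e^\eps\,Q(h)}{(1-\eps^2)^2}
\left(A_\eps\int_{h/\eps}^\delta\frac{dr}{rQ(r)}+A_\alpha\int_B\frac{dr}r\right).
\]
Adding the three bounds, we obtain
\[
I_1+I_2+I_3\le Q(h)\left(\frac{e^\eps A_\eps}{(1-\eps^2)^2}\,F(h)+C\right).
\]
The coefficient of $F(h)$ tends to $2$ as $\eps\to0$, so we can fix $\eps$ for which it is less
than $A$. Since $F(0+)=\infty$, we get \eqref{keyest} for all small enough $h$, uniformly in
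$\theta$. \qed

\section{Proof of Lemma \ref{conf}}\label{S5}

We first recall the Schwarz--Christoffel formula in the form that we need. For any regulated
domain, a branch of $\arg\cS'$ is the Poisson integral over $\partial\D$ of the bounded function
$e^{i\phi}\mapsto\bar\beta(\phi)-\phi-\frac\pi2$ \cite[Theorem 3.15]{Pom}. The map
$z\mapsto e^{i\theta}\frac{i-z}{i+z}$ sends $s\in\R$ to $e^{i\vartheta(s)}$, where
\[
\vartheta(s):=\theta+2\arctan s ,
\]
and its derivative has a bounded argument on $\HH$ with boundary values $\vartheta(s)+\frac\pi2$.
So $\arg f'$ is a bounded harmonic function with boundary values $b:=\bar\beta\circ\vartheta$
almost everywhere, which means that $\im\log f'(z)=\frac1\pi\int_\R b(s)\im\frac1{s-z}\,ds$. The
derivative of a holomorphic function is determined by its imaginary part, and hence
\begin{equation}\label{SC}
\frac{f''(z)}{f'(z)}=\frac1\pi\int_\R\frac{b(s)}{(s-z)^2}\,ds=\int_\R\frac{d\mu(s)}{s-z}+E(z).
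\end{equation}
In the second equality we integrated the part coming from $\beta$ by parts. Thus
$d\mu:=\frac1\pi d(\beta\circ\vartheta)$ is a positive measure of mass at most $M$, and since
$\int_\R(s-z)^{-2}ds=0$, the other part is
\[
E(z):=\frac1\pi\int_\R\frac{\tilde\beta(\vartheta(s))-\tilde\beta(\vartheta(z_1))}{(s-z)^2}\,ds .
\]
As $\vartheta$ is $2$-Lipschitz, the substitution $s=z_1+\tau z_2$ gives
\begin{equation}\label{E}
z_2|E(z)|\le\eta(\delta):=\frac1\pi\int_\R\frac{m(2\delta|\tau|)}{1+\tau^2}\,d\tau
\qquad\text{when $0<z_2\le\delta$},
\end{equation}
and $\eta(\delta)\to0$ as $\delta\to0$ by dominated convergence. We now show that each of the three
claims holds for all small enough $\delta$, uniformly in $\theta$.
\smallskip

(i) The functions $\beta$ and $\bar\beta$ have the same jumps, so by \eqref{jumps} each point of
$\R$ has a neighborhood of $d\beta$-measure less than $\pi$. By periodicity and compactness, there
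is $\alpha_0\in(0,1)$ such that all short enough intervals have $d\beta$-measure at most
$\pi\alpha_0$. For small $\delta$ we then have $\mu([z_1-\sqrt\delta,z_1+\sqrt\delta])\le\alpha_0$
for all $z_1$ and $\theta$. If $z_2\le\delta$, then $\frac{z_2}{|s-z|}$ is at most $1$ on this
interval and at most $\sqrt\delta$ outside it. So \eqref{SC} and \eqref{E} give
\[
z_2|\nabla L(z)|=z_2\left|\frac{f''(z)}{f'(z)}\right|\le\alpha_0+M\sqrt\delta+\eta(\delta),
\]
which is less than $\alpha:=\frac12(1+\alpha_0)$ when $\delta$ is small.
\smallskip

(ii) Let $z=re^{i\phi}\in\HH$ with $r\le\delta$. Then for $s\in\R$,
\[
\partial_\phi L(re^{i\phi})=-\im\frac{zf''(z)}{f'(z)},\qquad
\im\frac z{s-z}=\frac{sr\sin\phi}{|s-z|^2},\qquad |s-z|\ge\max\{r,|s|\}\sin\phi .
\]
(In the last bound, $r\sin\phi$ is the distance from $z$ to $\R$, and $|s|\sin\phi$ is that from
$s$ to the line $z\R$.) Now \eqref{SC} and \eqref{E} yield
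\[
\sin\phi\;|\partial_\phi L(re^{i\phi})|\le g(r)+\eta(\delta),\qquad\text{where}\qquad
g(r):=\int_\R\frac{r|s|}{\max\{r,|s|\}^2}\,d\mu(s).
\]
The integral of the last integrand over $(0,\infty)$ against $\frac{dr}r$ equals $2$ if $s\neq0$,
and $0$ if $s=0$. Hence $\int_0^\infty g(r)\frac{dr}r\le2M$, and so the set
$B:=\{r>0\,|\,g(r)>\frac\eps2\}$ satisfies $\int_B\frac{dr}r\le\frac{4M}\eps$. The claim follows
once $\eta(\delta)\le\frac\eps2$.
\smallskip

(iii) Since $\beta$ is non-decreasing, we have $b(-s)-b(s)\le m(4s)$ for $s>0$. The first equality
in \eqref{SC} then shows that for $\sigma>0$,
\[
\frac d{d\sigma}\ln w(i\sigma)=-2\im\frac{f''(i\sigma)}{f'(i\sigma)}
=\frac2\pi\int_0^\infty\frac{2s\sigma\,(b(-s)-b(s))}{(s^2+\sigma^2)^2}\,ds
\le\frac2\pi\int_0^\infty\frac{m(\lambda\sigma)}\sigma\,d\nu(\lambda).
\]
Here we substituted $4s=\lambda\sigma$, and
$d\nu(\lambda):=32\lambda(16+\lambda^2)^{-2}d\lambda$ is a probability measure on $(0,\infty)$.
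For $0<h\le r\le\delta$ we have
\[
\int_h^r\frac{m(\lambda\sigma)}\sigma\,d\sigma
\le\int_h^r\frac{m(\sigma)}\sigma\,d\sigma+m(\lambda\delta)\max\{\ln\lambda,0\}.
\]
This is clear when $\lambda\le1$, and when $\lambda>1$ it holds because the left-hand side is at
most $\int_h^{\lambda r}\frac{m(\sigma)}\sigma\,d\sigma$. It follows that
\[
\ln\frac{w(ir)}{w(ih)}\le\ln\frac{Q(h)}{Q(r)}
+\frac2\pi\int_1^\infty m(\lambda\delta)\ln\lambda\,d\nu(\lambda).
\]
By dominated convergence, the last term is less than $\eps$ when $\delta$ is small. \qed

\begin{thebibliography}{99}

\bibitem{AN} S. Agrawal and A. R. Nahmod,
{\it Uniqueness of the 2D Euler equation on rough domains},
J. Eur. Math. Soc. (2025), doi:10.4171/JEMS/1676; arXiv:2308.12926.

\bibitem{BDT} C. Bardos, F. Di Plinio, and R. Temam,
{\it The Euler equations in planar nonsmooth convex domains},
J. Math. Anal. Appl. {\bf 407} (2013), 69--89.

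\bibitem{DL} R. J. DiPerna and P.-L. Lions,
{\it Ordinary differential equations, transport theory and Sobolev spaces},
Invent. Math. {\bf 98} (1989), 511--547.

\bibitem{DT} F. Di Plinio and R. Temam,
{\it Grisvard's shift theorem near $L^\infty$ and Yudovich theory on polygonal domains},
SIAM J. Math. Anal. {\bf 47} (2015), 159--178.

\bibitem{GVL} D. G\'erard-Varet and C. Lacave,
{\it The two-dimensional Euler equations on singular domains},
Arch. Ration. Mech. Anal. {\bf 209} (2013), 131--170.

\bibitem{HZ} Z. Han and A. Zlato\v s,
{\it Euler equations on general planar domains},
Ann. PDE {\bf 7} (2021); arXiv:2002.05092.

\bibitem{HZ2} Z. Han and A. Zlato\v s,
{\it Uniqueness of positive vorticity solutions to the 2D Euler equations on singular domains},
Arch. Ration. Mech. Anal. {\bf 247} (2023); arXiv:2206.01405.

\bibitem{KS} A. Kiselev and V. \v Sver\'ak,
{\it Small scale creation for solutions of the incompressible two-dimensional Euler equation},
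Ann. of Math. (2) {\bf 180} (2014), 1205--1220.

\bibitem{Lac} C. Lacave,
{\it Uniqueness for two-dimensional incompressible ideal flow on singular domains},
SIAM J. Math. Anal. {\bf 47} (2015), 1615--1664.

\bibitem{LMW} C. Lacave, E. Miot, and C. Wang,
{\it Uniqueness for the two-dimensional Euler equations on domains with corners},
Indiana Univ. Math. J. {\bf 63} (2014), 1725--1756.

\bibitem{LZ} C. Lacave and A. Zlato\v s,
{\it The Euler equations in planar domains with corners},
Arch. Ration. Mech. Anal. {\bf 234} (2019), 57--79.

\bibitem{MB} A. J. Majda and A. L. Bertozzi,
{\it Vorticity and Incompressible Flow},
Cambridge University Press, Cambridge, 2002.

\bibitem{MP} C. Marchioro and M. Pulvirenti,
{\it Mathematical Theory of Incompressible Nonviscous Fluids},
Springer-Verlag, New York, 1994.

\bibitem{Pom} Ch. Pommerenke,
{\it Boundary Behaviour of Conformal Maps},
Springer-Verlag, Berlin, 1992.

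\bibitem{Yud} V. I. Yudovich,
{\it Non-stationary flows of an ideal incompressible fluid},
Zh. Vychisl. Mat. i Mat. Fiz. {\bf 3} (1963), 1032--1066.

\bibitem{Zla} A. Zlato\v s,
{\it Maximal double-exponential growth for the Euler equation on the half-plane},
arXiv:2507.04198.

\end{thebibliography}

\end{document}
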